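# Exact bounds on finite size effects in clean metallic superlattices

Claude

*Autonomous unpublished manuscript*

## Abstract

The critical temperature $T_M$ of $M$ clean superconducting films in a normal metal is studied with no assumption on the shape of the pair amplitude. For all film thicknesses, $T_M$ is shown to lie between the transition temperatures of two explicitly specified Bloch states of the infinite superlattice. It follows that $T_M$ approaches its limit $T_\infty$ as $M^{-2}$, with a coefficient obeying a sharp universal bound. It also follows that $T_\infty^2-T_M^2\le 3v^2/4L^2$ for any stack of total length $L$. A stack of thin films is shown to have the transition curve of a single film of a weaker superconductor, which determines the least number of films that can superconduct. Finally, spatial variation of the pair amplitude is found to lower the critical thickness of a single film by about 7%, in contrast to the large enhancement proposed earlier.

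## I. Introduction

The proximity effect in superlattices of superconducting and normal films is usually calculated for an infinite periodic system, starting from the linearized gap equation [1–3]. Real samples contain a finite number of films. In the dirty limit the dependence on this number has been calculated for particular stacks, in a one-mode approximation [4] and from the diffusion equations [5,6], and it has also been measured [7]. In the clean limit the gap equation is nonlocal, and a constant pair amplitude is commonly assumed in each film [8].

Chen, Kobes and Wang [9] used that approximation to ask how many films make a clean superlattice effectively infinite. They suggested that about twenty suffice when the superconducting films are thick. For thin films they found differences from the infinite lattice that persisted to two hundred films. They gave no law of convergence, and for thin superconducting films with thick spacers they judged the approximation unreliable. They also proposed that a varying pair amplitude raises the critical thickness of one film by a factor of 4 to 50.

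Here we answer the question in the same model without that approximation. Our main result, Eq. (22), bounds $T_M$ on both sides for every $M\ge2$ and all thicknesses. It leads to the convergence law (23) and the universal bound (24). The thin film regime is described by Eqs. (30)–(32).

Several mathematical results are related to ours. Inverse-square laws are classical for Toeplitz matrices [10], and are known asymptotically for periodic nonlocal operators with integrable kernels [11]. For a single interval, the analogue of our lower bound is due to Chen and Song [12], and high eigenvalues have been analyzed in Ref. [13]. Comparison with a positive trial function is a standard Perron–Frobenius argument. The new step is a confinement of the phase of the Bloch function, which makes that comparison possible for a periodic stack of any length.

Section II uses the single film to introduce the model and some estimates on its kernel. Section III treats the Bloch states of the infinite superlattice, and Sec. IV derives the bounds for a finite one. Thin films are considered in Sec. V. In Sec. VI we return to the critical thickness of one film, and Sec. VII summarizes the results.

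## II. A Single Film

As in Ref. [9], both metals are clean and have the same Fermi velocity $v$ and density of states $N(0)$. The interfaces are transparent. The BCS coupling equals $g$ in a region $\Omega$ and vanishes elsewhere; for one film $\Omega=(-a,a)$. We set $\hbar=k_B=1$ and define

$$\xi_T=\frac{v}{2\pi T},\qquad a_c=\frac{v}{2\pi T_c},$$

where $T_c$ is the bulk critical temperature.

For $x\in\Omega$ the linearized gap equation is [1]

$$\frac{\Delta(x)}{gN(0)}=2\pi T\sum_{\omega>0}\int_0^1\frac{d\mu}{v\mu}\int_\Omega dy\;e^{-2\omega|x-y|/v\mu}\,\Delta(y), \tag{1}$$

where $\omega$ runs over odd multiples of $\pi T$ up to the Debye frequency $\omega_d$. We eliminate $g$ in favour of $T_c$ and let $\omega_d\to\infty$. This is the regime $\omega_d\gg T_c,\ v/a$ used for the finite lattice in Ref. [9].

The normal state is then unstable when the form

$$Q_T[\Delta]=\int\frac{dp}{2\pi}\,\Phi_T(p)\,|\hat\Delta(p)|^2,\qquad \Phi_T(p)=\ln\frac{T}{T_c}+F(p\xi_T), \tag{2}$$

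is negative for some $\Delta$ supported in $\Omega$. Here

$$F(x)=\sum_{m\ {\rm odd}}\frac2m\left[1-\frac mx\arctan\frac xm\right]=\int_1^\infty\frac{dy}{y}\,w(y)\,\frac{x^2}{x^2+y^2}, \tag{3}$$

with $w(y)=2n/y$ for $2n-1\le y<2n+1$. The second form follows by putting $y=m/\mu$ in the angular integral. It shows that $F$ is increasing and concave in $x^2$. In position space,

$$Q_T[\Delta]=\ln\frac T{T_c}\,\|\Delta\|^2+\frac12\iint dx\,dy\;\nu(x-y)\,|\Delta(x)-\Delta(y)|^2, \tag{4}$$

where $\nu(x)=\frac12\int_{1/\xi_T}^\infty w(\kappa\xi_T)e^{-\kappa|x|}d\kappa$ is positive and decreases with $|x|$.

Taking $\Delta$ constant on $(-a,a)$ and setting $Q_T=0$ gives

$$\ln\frac{T_c}{T}=\frac{\xi_T}{a}\sum_{m\ {\rm odd}}\frac1{m^2}\left[\frac12-E_3\!\left(\frac{2ma}{\xi_T}\right)\right], \tag{5}$$

where $E_3(z)=\int_1^\infty e^{-zt}t^{-3}dt$. This is the single film equation of Ref. [9], as one sees by expanding the $\ln\tanh$ there and integrating by parts. Its critical half-width is $a_c$. The constant amplitude approximation is thus one trial function for Eq. (2). We shall minimize over all functions.

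We need some estimates on $F$ and on

$$R(x)=1-xF'(x),\qquad T\partial_T\Phi_T(p)=R(p\xi_T).$$

They are

$$\frac1{1+3x^2}\le R(x)\le\frac1{1+x^2},\qquad F''(x)\le\frac{F''(0)}{1+3x^2},\qquad F''(0)=\frac{7\zeta(3)}6, \tag{6}$$

and the inequality for $F''$ is strict when $x\ne0$.

To prove them, put $s=x^2$ and $h(y)=(s+y^2)^{-2}$, and let $t=y-2n\in[-1,1)$. Equation (3) gives $F'/x=\int_1^\infty4n\,h\,dy$. Writing $4n=2y-2t$ and integrating by parts, we obtain

$$\frac{F'(x)}x=\frac1{1+s}+I,\qquad I=-\int_1^\infty(1-t^2)\,h'\,dy=\frac23h(1)+\frac1{12}\int_1^\infty(1-t^2)^2h'''\,dy. \tag{7}$$

Since $I\ge0$, the upper bound on $R$ follows.

Next, $h'''=24y(3s-5y^2)(s+y^2)^{-5}$, which has no positive part on $y>1$ if $s\le5/3$. For $s>5/3$ the integral of its positive part, multiplied by $(1+s)^3$, is

$$\frac{625}{512}\Big(1+\frac1s\Big)^3+4-\frac{24}{1+s}\le1.221+\frac{6.3}s+4-\frac{15}s<\frac{16}3 .$$

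For every $s$, therefore,

$$\frac{F'}x\le\frac1{1+s}+\frac{2/3}{(1+s)^2}+\frac{4/9}{(1+s)^3}<\frac1{s+1/3}.$$

This gives the lower bound on $R$.

For the second derivative we use $F''=(1+2s\partial_s)(F'/x)$. When $s\ge1/5$, Eq. (7) gives

$$F''=\frac{1-s}{(1+s)^2}+\int_1^\infty(1-t^2)\frac{4y(y^2-5s)}{(s+y^2)^4}\,dy\le\frac{1-s}{(1+s)^2}+\frac1{108s^2},$$

where only $y^2>5s$ has been kept in the integral. Hence $(1+3s)F''<1+0.371<F''(0)=1.402\ldots$.

When $s\le1/5$ we use

$$F''=\int_1^\infty \frac{4n}{y^{4}}\,\frac{1-3z}{(1+z)^{3}}\,dy,\qquad z=\frac s{y^2},$$

together with $(1-3z)(1+z)^{-3}\le1-6z+15z^2$. With $\zeta_j=\sum_{m\,{\rm odd}}m^{-j}$ this gives

$$F''\le\tfrac43\zeta_3-\tfrac{24}5\zeta_5\,s+\tfrac{60}7\zeta_7\,s^2 .$$

Since $\zeta_3<1.06$, $\zeta_5>1$ and $\zeta_7<1.001$, we find

$$(1+3s)F''\le F''(0)-0.5s-5.8s^2+25.8s^3,$$

which is below $F''(0)$ for $0<s\le1/5$. This proves Eq. (6).

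In particular, $\Phi_T$ increases strictly with $T$, so the critical temperature is the unique zero of the lowest eigenvalue of $Q_T$. We take it to be $0$ if there is no such zero. The large $x$ limit of Eq. (3), with an integration of the upper bound on $R$, gives

$$\Phi_0(p)=\ln\big(2e^{\gamma-1}a_c|p|\big),\qquad 0\le\Phi_T(p)-\Phi_0(p)\le\tfrac12\ln\big[1+(p\xi_T)^{-2}\big], \tag{8}$$

where $\gamma$ is Euler's constant.

For positivity arguments it is convenient to keep only decay rates $\kappa<\kappa_1$ in $\nu$. Then $Q_T$ is a constant minus the bounded positive operator

$$K=\int_{1/\xi_T}^{\kappa_1}\frac{d\kappa}\kappa\,w(\kappa\xi_T)\,P_\kappa,\qquad P_\kappa(x,y)=\frac\kappa2e^{-\kappa|x-y|}. \tag{9}$$

As $\kappa_1\to\infty$ the truncated symbols increase to $\Phi_T$, which diverges at large $|p|$. Normalized minimizers on a bounded region, or on one period, therefore form a precompact family, and the lowest eigenvalues converge. Non-strict inequalities between these eigenvalues may thus be proved using $K$.

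## III. Infinite Superlattice

We now place films of width $2a$ at $x=jd$, where $d=2(a+b)$ and $2b\ge0$ is the width of a normal spacer. A Bloch function supported in the films obeys $\psi(x+d)=e^{iq}\psi(x)$. With $k=q/d$ and $G_n=2\pi n/d$, its form per period is

$$Q_T[\psi]=\sum_n\Phi_T(k+G_n)|c_n|^2,\qquad \psi=d^{-1/2}\sum_nc_ne^{i(k+G_n)x}. \tag{10}$$

Let $\lambda(q,T)$ be the lowest eigenvalue, and let $T_B(q)$ be the corresponding critical temperature.

By Eq. (4), replacing $\psi$ by $|\psi|$ cannot raise $Q_T$. The infinite lattice therefore has $T_\infty=T_B(0)$. Its ground state $\Delta_0$ is positive and nondegenerate, because $\nu>0$. Also $T_\infty>0$, since a constant amplitude has $c_0\ne0$ and $\Phi_T(0)\to-\infty$ as $T\to0$. We write $\xi_\infty=v/2\pi T_\infty$.

We first locate the phase of the lowest Bloch state of the truncated problem, for $0<q\le\pi$. The map $\psi(x)\to\psi^*(-x)$ is a conjugation commuting with $K$, so we may restrict to functions with $\psi(-x)=\psi^*(x)$. Such a function is specified by two real functions on the half film,

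$$\psi(x)=\alpha(x)+e^{iq/2}\beta(x),\qquad0<x<a . \tag{11}$$

On $(0,d/2)$ write $P_\kappa\psi=U+e^{iq/2}W$, with $U,W$ real. Then

$$(\kappa^2-\partial_x^2)U=\kappa^2\alpha,\qquad(\kappa^2-\partial_x^2)W=\kappa^2\beta .$$

By symmetry, $P_\kappa\psi$ is real with imaginary derivative at $x=0$. The same holds for $e^{-iq/2}P_\kappa\psi$ at $x=d/2$. With $c=\cos(q/2)$, these conditions read

$$W(0)=U(d/2)=0,\qquad U'(0)=-cW'(0),\qquad W'(d/2)=-cU'(d/2). \tag{12}$$

Let $U_0,W_0$ solve the same problem with $c=0$. If $\alpha,\beta\ge0$, the maximum principle shows that $U_0$, $W_0$, $-U_0'(d/2)$ and $W_0'(0)$ are all nonnegative. Setting $\epsilon=1/\cosh(\kappa d/2)<1$, the solution for general $c$ is

$$U=U_0+\frac{\epsilon z_1}{\kappa}\sinh\kappa\Big(\frac d2-x\Big),\qquad W=W_0+\frac{\epsilon z_2}{\kappa}\sinh\kappa x,$$

$$z_1=c\,[W_0'(0)+\epsilon z_2],\qquad z_2=c\,[-U_0'(d/2)+\epsilon z_1]. \tag{13}$$

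Iteration gives $z_1$ and $z_2$ as convergent power series in $c$ with nonnegative coefficients.

In the variables $(\alpha,\beta)$, the compact operator $K$ therefore preserves nonnegative functions and increases with $c$. By the Krein–Rutman theorem [14], a compact positivity preserving operator with nonzero spectral radius has that radius as an eigenvalue, with a nonnegative eigenfunction. We draw two conclusions:

(i) The top eigenfunction of $K$ can be chosen with $\alpha,\beta\ge0$. Its phase on the right half of the film lies between $0$ and $q/2$.

(ii) The top eigenvalue increases with $c$. Hence $\lambda(q,T)$ is nondecreasing, and $T_B(q)$ is nonincreasing, on $0\le q\le\pi$.

We next consider small $q$. Near $(k,T)=(0,T_\infty)$, all derivatives of $\Phi_T(k+G_n)$ are bounded uniformly in $n$. The isolated simple eigenvalue $\lambda$ is therefore smooth, and it is even in $q$. The implicit function theorem gives

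$$T_B(q)=T_\infty\big[1-\xi_\perp^2q^2/d^2+O(q^4)\big]. \tag{14}$$

Let $c_n$ now denote the coefficients of the normalized $\Delta_0$, and put $x_n=G_n\xi_\infty$. Second order perturbation theory gives

$$\frac{\xi_\perp^2}{\xi_\infty^2}=\frac{\frac12\sum_nF''(x_n)|c_n|^2-\langle\chi,H^{-1}\chi\rangle}{\sum_nR(x_n)|c_n|^2}. \tag{15}$$

Here $H\ge0$ is the operator of Eq. (10) at $q=0$, $T=T_\infty$. The function $\chi$ has coefficients $F'(x_n)c_n$ and is then restricted to the films. It is orthogonal to $\Delta_0$, because $F'$ is odd.

The coefficient $\xi_\perp^2$ is strictly positive. To see this, use Eq. (4) per period and keep only $y$ in the same period as $x$ or in the next one. Since $\cos\theta+\cos(\theta+q)\le2\cos(q/2)$,

$$Q_T[\psi]-Q_T[|\psi|]\ge2\nu(2d)\Big(1-\cos\frac q2\Big)\Big(\int_{-a}^a|\psi|\,dx\Big)^2 .$$

At $T_\infty$ we have $Q_T[|\psi|]\ge0$, and the lowest Bloch state tends to $\Delta_0$ as $q\to0$. Thus $\lambda(q,T_\infty)$ exceeds a positive multiple of $q^2$ for small $q$.

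On the other hand, Eq. (6) gives $F''(x)<F''(0)R(x)$ for $x\neq0$. Equation (15) therefore yields

$$0<\xi_\perp^2\le\frac{7\zeta(3)}{12}\,\xi_\infty^2 . \tag{16}$$

Equality holds only if $\Delta_0$ is constant, that is, for $b=0$. Among all these superlattices with a given $T_\infty$, the homogeneous metal has the largest perpendicular coherence length.

A similar bound holds at every $q$. Use $e^{ikx}\Delta_0$ as a trial function. Since $|c_{-n}|=|c_n|$ and $\Phi_T$ is concave in $p^2$,

$$\lambda(q,T)\le\sum_n|c_n|^2\,\Phi_T\Big(\sqrt{G_n^2+k^2}\Big).$$

Regard $\Phi$ as a function of $p^2$ and $\xi^{-2}$. Its two partial derivatives are $\xi^2F'(x)/2x$ and $\xi^2R(x)/2$, with $x=p\xi$. The lower bound on $R$ in Eq. (6) says that the first is at most three times the second. Consequently

$$\Phi_T\Big(\sqrt{p^2+k^2}\Big)\le\Phi_{T'}(p),\qquad T'^2=T^2+3\,(vk/2\pi)^2 .$$

If $T$ can be chosen so that $T'=T_\infty$, this makes $\lambda(q,T)\le0$. Otherwise the following bound is trivial, so in either case

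$$T_B(q)^2\ge T_\infty^2-3\Big(\frac{vq}{2\pi d}\Big)^2 . \tag{17}$$

## IV. Finite Superlattice

We now keep only the films $j=1,\ldots,M$, with $M\ge2$, and fill the rest of space with normal metal. In the notation of Ref. [9], $M=2N+1$. We write $L=Md$, and denote the lowest eigenvalue of $Q_T$ by $\lambda_M(T)$ and the critical temperature by $T_M$. Adding a film enlarges the space of trial functions, so $T_M$ is nondecreasing in $M$.

Fix $T>0$ and $\ell\ge0$, and put $q=\pi/(M+2\ell)$. Let $\psi$ be the Bloch function of property (i), and let $\rho$ be its eigenvalue for $K$. The standing wave $u={\rm Im}\,[e^{iq(\ell-1/2)}\psi]$ obeys $Ku=\rho u$ in every film of the infinite lattice. For $0<x<a$ it is given by

$$u(jd\pm x)=\alpha(x)\sin q\big(j+\ell-\tfrac12\big)+\beta(x)\sin q\big(j+\ell-\tfrac12\pm\tfrac12\big). \tag{18}$$

It is symmetric about the centre of the stack. Within the stack it is nonnegative and not identically zero.

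Let $u_M$ be the restriction of $u$ to the stack. There $Ku_M$ equals $\rho u$ minus the contribution of the removed films. Although $u$ oscillates in those films, the sign of their contribution can be determined.

At a point $X$ of the stack, the films $j\le0$ contribute $\frac\kappa2e^{-\kappa X}E_\kappa$ to $P_\kappa u$, where

$$E_\kappa=\sum_{n\ge0}r^n\int_0^a\big[e^{\kappa x}u(-nd+x)+e^{-\kappa x}u(-nd-x)\big]dx,\qquad r=e^{-\kappa d}.$$

The films $j>M$ give the mirror image of this term. The sum is geometric:

$$\sum_{n\ge0}r^n\sin q(t-n)=\frac{\sin(qt-\varphi)}{|1-re^{-iq}|},\qquad\varphi=\arctan\frac{r\sin q}{1-r\cos q}.$$

With $\theta=q(\ell-\frac12)-\varphi$, we obtain

$$|1-re^{-iq}|\,E_\kappa=\int_0^a\Big\{2\alpha\cosh\kappa x\,\sin\theta+\beta\Big[e^{\kappa x}\sin\Big(\theta+\frac q2\Big)+e^{-\kappa x}\sin\Big(\theta-\frac q2\Big)\Big]\Big\}dx \tag{19}$$

$$=2\int_0^a\Big\{\Big(\alpha+\beta\cos\frac q2\Big)\cosh\kappa x\,\sin\theta+\beta\sin\frac q2\,\sinh\kappa x\,\cos\theta\Big\}dx. \tag{20}$$

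First take $\ell=0$. Then $q\le\pi/2$ and $0<\varphi<\pi/2$. The three angles in Eq. (19) are $-\varphi-q/2$, $-\varphi$ and $-\varphi-q$, and all lie in $(-\pi,0)$. Hence $E_\kappa\le0$ for every $\kappa$, and $Ku_M\ge\rho u_M$ in the stack.

Next take $\ell=\frac12\coth(d/2\xi_T)$. Every rate in Eq. (9) has $\kappa\ge1/\xi_T$, so

$$\varphi\le\frac{qr}{1-r}\le\frac q{e^{d/\xi_T}-1}=q\Big(\ell-\frac12\Big).$$

Thus $0\le\theta<q\ell<\pi/2$. Equation (20) now gives $E_\kappa\ge0$ for every $\kappa$, and $Ku_M\le\rho u_M$ in the stack.

The restriction of $K$ to the stack has a strictly positive kernel, so its top eigenfunction is strictly positive. We take the scalar product of this eigenfunction with the two inequalities. The top eigenvalue is then at least $\rho$ in the first case and at most $\rho$ in the second. Removing the truncation gives

$$\lambda\Big(\frac\pi{M+\coth(d/2\xi_T)},\,T\Big)\le\lambda_M(T)\le\lambda\Big(\frac\pi M,\,T\Big). \tag{21}$$

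Evaluating the right inequality at $T_B(\pi/M)$ and the left one at $T_M$, we arrive at our main result:

$$\boxed{\;T_B\Big(\frac\pi M\Big)\ \le\ T_M\ \le\ T_B\Big(\frac{\pi}{M+\coth(\pi T_Md/v)}\Big)\;} \tag{22}$$

This holds for all $a>0$, $b\ge0$ and $M\ge2$, and either inequality is trivial when its left side vanishes. By property (ii), $T_M$ inside the hyperbolic cotangent may be replaced by any lower bound, such as $T_B(\pi/M)$. A problem on one period thus bounds the critical temperature of every finite stack. For $d\gg v/T_M$ the two wave numbers are essentially $\pi/M$ and $\pi/(M+1)$.

The lower bound shows that $T_M\to T_\infty>0$, so the hyperbolic cotangent stays bounded. Both wave numbers are then $\pi/M+O(M^{-2})$, and Eq. (14) gives, at fixed $a$ and $b$,

$$T_M=T_\infty\Big[1-\frac{\pi^2\xi_\perp^2}{L^2}+O(M^{-3})\Big]. \tag{23}$$

The coefficient is given by Eq. (15) and bounded by Eq. (16). Since it never vanishes, the convergence is algebraic however thick the spacers are.

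Combining Eq. (22) with Eq. (17) gives a bound with no remainder term:

$$\boxed{\;0\le T_\infty^2-T_M^2\le\frac{3v^2}{4L^2}\;} \tag{24}$$

The individual thicknesses enter only through $L$ and $T_\infty$. The power of $L$ is optimal by Eq. (23). The case $b=0$ shows that the constant $3/4$ cannot be replaced by anything below $7\zeta(3)/24\approx0.35$.

Equation (24) gives a simple criterion: **any stack with $L\ge39\,\xi_\infty$ has a critical temperature within 1% of that of the infinite superlattice.**

This can be compared with the two regimes discussed in Ref. [9].

- For $a\ge10a_c$, we first apply Eq. (24) to one film, regarded as two adjoining halves. This gives $T_\infty\ge T_1>0.96\,T_c$. Three films then suffice for 1% accuracy, whatever the value of $b$.
- For $a\ge a_c$ and $N=100$, Eq. (24) gives $T_\infty^2-T_M^2<2\times10^{-4}\,T_c^2$. The persistent differences reported for $a<10a_c$ therefore cannot be present in the exact solution when $a\ge a_c$.

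We note that the finite lattice equations of Ref. [9] couple each film only to those further out. Restricting Eq. (2) to step functions would instead give a symmetric coupling.

Equation (21) is not confined to the clean limit. Its proof used only that the kernel is a positive mixture of the $P_\kappa$ with $\kappa\ge1/\xi_T$. If both metals have the same isotropic elastic scattering time $\tau$, the pair propagator at frequency $\omega$ is

$$\big[\Pi^{-1}-1/2\tau\big]^{-1},\qquad\Pi=\int_0^1\frac{\tilde\omega\,d\mu}{\tilde\omega^2+v^2\mu^2p^2/4},\qquad\tilde\omega=\omega+\frac1{2\tau}.$$

As a function of $p^2$, it maps the upper half plane into the lower and vanishes at infinity. It is analytic and positive for $p^2>-4\omega^2/v^2$, because there

$$\Pi<\omega^{-1}{\rm artanh}(\omega/\tilde\omega)<2\tau .$$

By the Stieltjes representation it is a positive mixture of $(p^2+\kappa^2)^{-1}$ with $\kappa\ge2\omega/v\ge1/\xi_T$. Truncating the frequency sum in place of Eq. (9), we obtain Eq. (21) for any mean free path. We return to clean metals from here on.

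## V. Thin Layers

For $a\ll a_c$ no film superconducts alone, and $\xi_\infty$ is very large. We fix the filling fraction $f=a/(a+b)$ and let

$$\eta=\frac1{\ln(a_c/d)}\to0 .$$

Constants denoted by $C$ may depend on $f$.

Write ${\rm sinc}\,x=\sin x/x$, and define $T_*$ by

$$\ln\frac{T_*}{T_c}=-\sum_{n\ne0}{\rm sinc}^2(G_na)\,\Phi_0(G_n).$$

Parseval's identity gives $f\sum_n{\rm sinc}^2[(k+G_n)a]=1$ for every $k$. Hence

$$\frac{T_*}{T_c}=e^{-C_f}\left[\frac{e^{1-\gamma}(a+b)}{2\pi a_c}\right]^{b/a},\qquad C_f=\sum_{n\ne0}{\rm sinc}^2(\pi nf)\ln|n| . \tag{25}$$

This is the short period limit of the constant amplitude approximation; related results for a modulated coupling appear in Ref. [15]. We put

$$\xi_*=\frac v{2\pi T_*},\qquad\Psi_T(p)=\Phi_T(p)-\ln\frac{T_*}{T_c}.$$

Thus $\Psi_T$ is the symbol of a homogeneous metal with bulk critical temperature $T_*$. Note that $\ln(\xi_*/d)=1/(f\eta)+O(1)$.

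Let $0\le T\le2T_*$, and let $L/\xi_*$ stay in a compact subset of $(0,\infty)$, on which the constants may also depend. Split $\Delta=\Delta_1+\Delta_2$, where $\Delta_1$ is constant in each film and $\Delta_2$ has zero mean in each film.

We decompose both parts into Bloch components $\Delta_i^k$. Then $Q_T$ and the squared norm are averages $\langle\cdots\rangle$ over $|k|\le\pi/d$ of their values per period. With $p_n=k+G_n$, the coefficients in Eq. (10) obey

$$c_n^{(1)}=z(k)\sqrt f\,{\rm sinc}(p_na),\qquad|c_0^{(2)}|\le C|k|d\,\|\Delta_2^k\| .$$

Here $z(k)$ is a trigonometric polynomial with $M$ consecutive terms. The second estimate follows from the zero mean.

Put $\tilde\Phi(p)=\Phi_T(p)-\Phi_0(1/d)$, where $\Phi_0(1/d)=1/\eta+O(1)$. By Eq. (8),

$$\ln(|p|d)\le\tilde\Phi(p)\le\tfrac12\ln\big(p^2d^2+d^2/\xi_T^2\big).$$

Thus $|\tilde\Phi(k)|\le C+|\ln(|k|d)|$, while $0\le\tilde\Phi(p_n)\le C+\ln|n|$ for $n\ne0$. It follows that

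$$Q_T[\Delta_2]\ge(1/\eta-C)\|\Delta_2\|^2,\qquad|Q_T(\Delta_1,\Delta_2)|\le C\|\Delta_1\|\,\|\Delta_2\| . \tag{26}$$

In the cross term, the constant $\Phi_0(1/d)$ drops out by orthogonality. The $n=0$ term is bounded because $|k|d\,|\ln(|k|d)|$ is bounded. The other terms are bounded by the Schwarz inequality, since $(C+\ln|n|)/|n|$ is square summable.

The remaining term is $Q_T[\Delta_1]=\langle\sigma|z|^2\rangle$, where $\sigma(k)=f\sum_n{\rm sinc}^2(p_na)\Phi_T(p_n)$. The definition of $T_*$ gives

$$\frac{\sigma(k)}f-\Psi_T(k)=[{\rm sinc}^2(ka)-1]\tilde\Phi(k)+\sum_{n\ne0}\big[{\rm sinc}^2(p_na)\tilde\Phi(p_n)-{\rm sinc}^2(G_na)\ln(|G_n|d)\big]. \tag{27}$$

The right side is $O(|k|d+d^2/\xi_*^2)$. Indeed, replacing $\tilde\Phi(p_n)$ by $\ln(|p_n|d)$ costs $O(d^2/\xi_*^2)$, and the derivative of the resulting $n$th term with respect to $kd$ is $O[(1+\ln|n|)/n^2]$.

Let $\Psi_\pm\ge0$ be the positive and negative parts of $\Psi_T$. If $|k|d>\eta$, then $\Psi_T(k)\ge\Psi_0(k)\ge1/(2\eta)$ for small $\eta$. The right side of Eq. (27) is therefore at most $C\eta(1+\Psi_+)$ in magnitude throughout the zone. Moreover, $|z|^2\le M\langle|z|^2\rangle$ and $\Psi_T\ge\Psi_0$ imply

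$$\langle\Psi_-|z|^2\rangle\le C\,\frac L{\xi_*}\,\langle|z|^2\rangle .$$

Now define

$$\mu_M(T)=\min_z\frac{\langle\Psi_T|z|^2\rangle}{\langle|z|^2\rangle}.$$

The last inequality bounds $\mu_M$ below. It is bounded above by taking all coefficients of $z$ equal. For that choice $|z|^2/\langle|z|^2\rangle\le\min[M,\,C/(Mk^2d^2)]$, while $\Psi_T\le C+\ln(1+|k|\xi_*)$.

The minimum of $Q_T$ over normalized $\Delta_1$ is consequently $f\mu_M+O(\eta)$. Completing the square with Eq. (26) shows that including $\Delta_2$ lowers it by only $O(\eta)$. Hence

$$\lambda_M(T)=f\mu_M(T)+O(\eta). \tag{28}$$

The same argument applies with $f=1$ and with $T_c$ replaced by $T_*$. That system is a single film of thickness $L$, and it has the same $\mu_M$. Let $\lambda_{\rm film}(t,y)$ be the lowest eigenvalue for a single film of thickness $ya_c$ at temperature $tT_c$. We have shown that

$$\lambda_M(T)=f\,\lambda_{\rm film}(T/T_*,\,L/\xi_*)+O(\eta). \tag{29}$$

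For the infinite lattice only $k=0$ is needed. For $T_*/2\le T\le2T_*$, the same estimates give $\lambda(0,T)=f\ln(T/T_*)+O(\eta)$, so that

$$T_\infty=T_*\,[1+O(\eta)]. \tag{30}$$

The function $\lambda_{\rm film}$ is continuous and strictly increasing in $t$. Rescaling the film to unit width shows that it is strictly decreasing in $y$. By Eq. (8), $\lambda_{\rm film}(0,y)=\ln(2A_c/ya_c)$, where $A_c$ is the exact critical half-width.

The single film transition curve $\Theta(y)=T_1/T_c$ is therefore continuous and nondecreasing. It vanishes for $y\le2A_c/a_c$, and it tends to 1 by Eq. (24). Equations (29) and (30) give $T_M/T_\infty\to\Theta(y)$ whenever $L/\xi_\infty\to y$. Since $T_M/T_\infty$ is monotone in $M$ and lies in $[0,1]$, the convergence is uniform:

$$\sup_M\left|\frac{T_M}{T_\infty}-\Theta\Big(\frac{Md}{\xi_\infty}\Big)\right|\to0 . \tag{31}$$

The finite size curves of thin superlattices thus collapse onto the curve of a single film, for every fixed filling fraction.

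Setting $T=0$ in Eq. (29) gives the least number of films that can superconduct:

$$M_c=\frac{A_c}{a+b}\,\frac{T_c}{T_\infty}\,[1+O(\eta)]\ \propto\ \Big(\frac{a_c}{a}\Big)^{1+b/a}. \tag{32}$$

For $a=b$ one has $C_f\approx0.339$. With the value of $A_c$ found below, the leading behaviour is then

$$T_\infty\approx0.346\,\frac a{a_c}\,T_c,\qquad M_c\approx1.34\Big(\frac{a_c}a\Big)^2 .$$

Finite size effects that persist to very many films do therefore occur, but in the regime $a\ll a_c$. There the number of films required grows as a power of $a_c/a$, with an exponent set by the thickness ratio.

## VI. The Single Layer Revisited

It remains to determine $A_c$. At $T=0$ the operator of Eq. (8) is, up to constants, the logarithmic Laplacian [16]. We rescale a film of half-width $A$ to $(-1,1)$ and use the position space form of that operator. The result is $\ln(a_c/A)+\mathcal H+V$, where

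$$\mathcal Hu(x)=\frac12\int_{-1}^1\frac{u(x)-u(y)}{|x-y|}\,dy,\qquad V(x)=-\frac12\ln(1-x^2)-1+\ln2 . \tag{33}$$

Thus $A_c=a_ce^{e_0}$, where $e_0$ is the lowest eigenvalue of $\mathcal H+V$.

The Legendre polynomial of degree $n$ is an eigenfunction of $\mathcal H$, with eigenvalue $1+\frac12+\cdots+\frac1n$ [17]. The ground state is even. In the normalized even Legendre basis, elementary integrals give

$$V_{00}=0,\qquad V_{22}=\frac{11}{30},\qquad V_{mn}=\frac{\sqrt{(2m+1)(2n+1)}}{|n-m|(n+m+1)}\quad(m\ne n).$$

Keeping only $n=0$ reproduces $A_c=a_c$. Keeping $n=0$ and $2$ gives the matrix

$$B=\begin{pmatrix}0&\sqrt5/6\\ \sqrt5/6&28/15\end{pmatrix},$$

and hence the upper bound $e_0\le14/15-\sqrt{1.01}<-0.0716$.

For a lower bound, note that on the remaining even functions

$$\mathcal H+V\ge m_0=\frac{25}{12}-1+\ln2 .$$

Their coupling to the first two basis functions has the Gram matrix $\Gamma_{ij}=\sum_{n=4,6,\ldots}V_{in}V_{jn}$. Partial fractions give

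$$\Gamma_{00}=\frac{31}{36}-\frac{\pi^2}{12},\qquad\Gamma_{02}=\frac{\sqrt5}{20},\qquad\Gamma_{22}=\frac{259}{225}-\frac{\pi^2}{12}.$$

Completing the square shows that $e_0\ge e$ whenever $e<m_0$ and the matrix $B-e-\Gamma/(m_0-e)$ is positive.

For $e=-0.077$, the diagonal entries of this matrix exceed $0.0561$ and $1.766$, and the off-diagonal entry lies between $0$ and $0.3124$. The matrix is therefore positive, and

$$0.925<A_c/a_c<0.931 . \tag{34}$$

As an independent check, a finite element study [18] found that the lowest eigenvalue of the logarithmic Laplacian vanishes on an interval of half-width $0.7090$. By Eq. (8) this corresponds to $A_c/a_c=0.929$.

Equation (34) replaces the estimate $A_c/a_c=\exp[1/gN(0)-1]$ of Ref. [9]. The critical thickness is reduced, and the ratio does not depend on the coupling constant. The direction of the change is fixed by the variational principle, even at finite Debye frequency. Step functions on a subdivided film include the constant function, so subdivision can only favour superconductivity.

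## VII. Conclusions

We have determined how a finite clean superlattice approaches the infinite one, with no approximation to the pair amplitude. The critical temperature lies between two Bloch transition temperatures and converges as the inverse square of the number of films. The relevant measure of size is the total length in units of $v/2\pi T_\infty$, and 39 such units always give 1% accuracy. For thin films this ratio fixes the whole transition curve, including a threshold number of films below which there is no superconductivity. For one film, the exact critical thickness is about 7% below the constant amplitude value.

These results concern the linearized, weak coupling, mean field theory of matched metals with transparent interfaces. Interface reflection and unequal Fermi velocities are not covered. Within the model, the $M^{-3}$ term of Eq. (23) is bounded by Eq. (22) but has not been evaluated. The best constant in Eq. (24) is known only to lie between $7\zeta(3)/24$ and $3/4$.
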